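\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Linearization, Painlev\'e property and global solutions\\ for the Est\'evez--Prada equation in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Est\'evez--Prada equation is known to pass the Painlev\'e test and to have Darboux transformations and multisolitons. We show that a triangular factorization turns it into a linear equation, and we deduce results on all of its solutions. In the complex domain, solutions continue meromorphically across every noncharacteristic hypersurface. In the real domain, with a one-sided boundary condition, the equation is globally well posed for data of any size in the critical space $L^2(\R^2)$. For zero boundary value all solutions scatter, and the space $L^2$ is sharp. With an antisymmetric boundary condition the equation contains the quintic Korteweg--de Vries equation, and some solutions blow up.
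\end{abstract}

\section{Introduction}

An integrable partial differential equation is often recognized through the Painlev\'e test \cite{WTC}, which constructs Laurent series around a movable manifold. Truncation of these series then yields a Lax pair and Darboux transformations. Est\'evez and Prada \cite{EP} carried out this programme for
\begin{equation}
\Big[h_{xxz}-\frac34\,\frac{h_{xz}^2}{h_z}+3h_xh_z\Big]_x=h_{yz},\label{EP}
\end{equation}
and two Darboux steps led them to the tau function $\phi_1\phi_2-\Omega^2$. Later papers treat symmetry reductions \cite{EGP} and the Painlev\'e test for a $3+1$ extension \cite{Waz}. Most recently Pekcan \cite{Pek} found a bilinear form and $N$-soliton solutions for every $N$. To our knowledge, three questions have remained open for (\ref{EP}).
\begin{itemize}
\item The test does not exclude movable branching, essential singularities or natural boundaries. Does the \textbf{Painlev\'e property} itself, as formulated by Ward \cite{Ward}, hold? Theorems of this kind were proved by Domrin \cite{Dom10,Dom21} for soliton equations of parabolic type in $1+1$ dimensions, a class that does not contain (\ref{EP}).
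\item Darboux transformations produce special solutions. How much of the \textbf{general solution} do they reach?
\item Can the \textbf{initial value problem} be solved for large data? The model here is the theorem of Nachman, Regev and Tataru \cite{NRT} on the defocusing Davey--Stewartson II equation in $L^2$.
\end{itemize}

We answer all three by replacing the finite Darboux iteration with a continuous one, in which $z$ labels the eigenfunctions. The tools have a long history. Triangular factorization is due to Gohberg and Krein \cite{GK} and underlies the dressing method \cite{ZS}. The $z$-dependence in (\ref{EP}) is a squared eigenfunction flow, and the link between such flows and binary Darboux transformations is known \cite{OS}. For the Davey--Stewartson I equation, boundary values enter a linear evolution \cite{FS}, and the choice of boundary condition matters \cite{AMS}. A third order equation in $1+1$ dimensions with an explicit linearization was studied by Calogero \cite{Cal}. What is new here is that, for (\ref{EP}), the factorization can be inverted on every solution and controlled without any smallness assumption.

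The paper is arranged as follows.
\begin{itemize}
\item Section 2 derives the linearization and the tau function.
\item Section 3 represents every holomorphic solution by a Fredholm determinant and proves the Painlev\'e property (Theorem \ref{thP}).
\item Section 4 proves global well-posedness in $L^2(\R^2)$ (Theorem \ref{thG}), scattering (Theorem \ref{thS}), the density of finite determinant solutions, and the sharpness of $L^2$.
\item Section 5 treats reductions, including one that blows up (Theorem \ref{thB}).
\item Section 6 contains the conclusions. Three calculations are placed in appendices.
\end{itemize}

\section{The equation and its linearization}

For a function $g$ put $B_g=\partial_x^3+3g_x\partial_x+\frac32g_{xx}$. As in \cite{EP}, we work with the system
\begin{equation}
h_z=-p^2,\qquad p_y=B_hp,\label{sys}
\end{equation}
which is equivalent to (\ref{EP}) where $p\ne0$. If $b(x,y)$ is the value of $h$ at $z=z_0$, then
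\begin{equation}
h=b-m,\qquad m=\int_{z_0}^zp^2\,dz'.\label{hm}
\end{equation}

\subsection{Triangular operators}

Let $H=L^2(z_0,z_1)$, real or complex, where $-\infty\le z_0<z_1\le\infty$. We use the bilinear pairing $\langle f,g\rangle=\int fg$ and its transpose $T$. The operator $f\otimes g$ has kernel $f(z)g(s)$. The Hilbert--Schmidt and trace norms are $\|\cdot\|_2$ and $\|\cdot\|_1$.

For a Hilbert--Schmidt operator $K$, let $K_-$ be the operator with kernel $K(z,s)$ for $s<z$ and zero otherwise. The operators $K_-$ form a Banach algebra $\VV$. They are Volterra operators, hence quasinilpotent, so $\GG=1+\VV$ is a group. Two facts will be used repeatedly:
\[
K=K_-+K_-^T\quad\text{if }K=K^T,\qquad\qquad (V+V^T)_-=V\quad\text{if }V\in\VV.
\]

\subsection{The linear equation}

Regard $p$ as a function of $(x,y)$ with values in $H$, and let $h$ be given by (\ref{hm}). Define
\begin{gather}
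A=(p\otimes p)_-,\qquad p_0=p,\qquad p_{j+1}=\partial_xp_j-Ap_j,\notag\\
C=\big(p\otimes p_2+p_2\otimes p-p_1\otimes p_1+3b_x\,p\otimes p\big)_-,\label{AC}\\
r=p_3+3b_xp_1+\tfrac32b_{xx}p.\notag
\end{gather}
The following lemma is proved in Appendix A.

\begin{lemma}\label{alg}
One has $B_hp=Cp+r$ identically. If $p_y=B_hp$, then
\begin{equation}
A_y-C_x+AC-CA=0.\label{zc}
\end{equation}
\end{lemma}

Equation (\ref{zc}) is the compatibility condition of
\begin{equation}
L_x=-LA,\qquad L_y=-LC,\qquad L\in\GG.\label{Lsys}
\end{equation}
Put $\chi=Lp$. The first equation of (\ref{Lsys}) alone gives
\begin{equation}
\partial_x^j\chi=Lp_j,\qquad B_b\chi=Lr,\qquad (LL^T)_x=-\chi\otimes\chi.\label{first}
\end{equation}
When both equations hold, we also have $\chi_y=L(p_y-Cp)$, and Lemma \ref{alg} gives
\begin{equation}
\chi_y-B_b\chi=L\,(p_y-B_hp),\qquad (LL^T)_y=-J,\label{second}
\end{equation}
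where
\[
J=\chi\otimes\chi_{xx}+\chi_{xx}\otimes\chi-\chi_x\otimes\chi_x+3b_x\,\chi\otimes\chi .
\]
Thus (\ref{sys}) becomes the \textbf{linear equation}
\begin{equation}
\chi_y=\chi_{xxx}+3b_x\chi_x+\tfrac32b_{xx}\chi,\label{lin}
\end{equation}
in which $z$ is only a parameter. Every solution of (\ref{lin}) satisfies $(\chi\otimes\chi)_y=J_x$.

\subsection{Tau function}

Write $K^z$ for the compression of an operator $K$ to $L^2(z_0,z)$.

\begin{lemma}\label{rec}
Let $L\in\GG$, $\chi=Lp$ and $LL^T=1+\Omega$, where $\Omega$ is of trace class and $\Omega_x=-\chi\otimes\chi$. Then $\tau=\det(1+\Omega^z)$ does not vanish, and
\begin{equation}
h=b+\frac{\tau_x}{\tau},\qquad
p(z)=\chi(z)-\big\langle\Omega(z,\cdot),(1+\Omega^z)^{-1}\chi\big\rangle_{L^2(z_0,z)}.\label{tau}
\end{equation}
\end{lemma}

\begin{proof}
Let $M=L^{-1}=1+K$. Triangularity gives $1+\Omega^z=L^z(L^z)^T$ and $(L^z)^{-1}=M^z$. Hence $\tau\ne0$ and
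\[
\tau_x/\tau=-\langle\chi,(1+\Omega^z)^{-1}\chi\rangle=-\langle M^z\chi,M^z\chi\rangle=-m.
\]
For $s<z$, the identity $M(1+\Omega)=L^T$ is the Gelfand--Levitan equation
\[
K(z,s)+\Omega(z,s)+\int_{z_0}^zK(z,t)\Omega(t,s)\,dt=0 .
\]
Therefore $K(z,\cdot)=-(1+\Omega^z)^{-1}\Omega(z,\cdot)$ for almost every $z$. Insert this in $p=\chi+K\chi$.
\end{proof}

\section{Painlev\'e property}

In this section $x,y,z$ are complex. The hypersurface $\phi=0$ is noncharacteristic for (\ref{sys}) when $\phi_x\phi_z\ne0$.

\subsection{General holomorphic solution}

\begin{proposition}\label{hol}
Let $X'\subset X$, $Y$ and $Z$ be discs, and let $(h,p)$ be a holomorphic solution of (\ref{sys}) on $X'\times Y\times Z$. Suppose that, for one $z_0\in Z$, the function $b=h(\cdot,\cdot,z_0)$ extends holomorphically to $X\times Y$. Then
\begin{equation}
h=b+\tau_x/\tau,\qquad p=\sigma/\tau,\label{ts}
\end{equation}
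where $\tau\not\equiv0$ and $\sigma$ are holomorphic on $X\times Y\times Z$. They are given by (\ref{Om})--(\ref{fred}) in terms of a holomorphic solution $\chi$ of (\ref{lin}).
\end{proposition}

\begin{proof}
Let holomorphic kernels on $Z\times Z$ act and multiply by
\[
(Kf)(z)=\int_{z_0}^zK(z,s)f(s)\,ds,\qquad (KK')(z,s)=\int_s^zK(z,t)K'(t,s)\,dt .
\]
Formulas (\ref{AC}) define $A$ and $C$ as such kernels. On a segment $z(t)=z_0+\zeta t$, $0\le t\le1$, replace $f$ by $\zeta^{1/2}f(z(t))$ and $K$ by $\zeta K(z(t),z(t'))$. This respects all the operations and puts us in the setting of Section 2, with $H=L^2(0,1)$. A holomorphic kernel that vanishes for $0<t'<t<1$ is zero. Hence (\ref{zc}) holds for the holomorphic kernels.

Fix $(x_0,y_0)\in X'\times Y$. Bounded holomorphic kernels over a disc $Z_1\Subset Z$ form a Banach algebra. So the compatible linear system (\ref{Lsys}) has a unique solution on $X'\times Y$ with $L(x_0,y_0)=1$. Letting $Z_1$ increase, we see that $\chi=Lp$ is holomorphic on $X'\times Y\times Z$. By (\ref{second}) it solves (\ref{lin}). Since that equation is linear, $\chi$ extends holomorphically to $X\times Y\times Z$ (Appendix B).

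The integrand in
\begin{equation}
\Omega(x,y;z,s)=-\int_{(x_0,y_0)}^{(x,y)}\big\{\chi(z)\chi(s)\,dx+J(z,s)\,dy\big\}\label{Om}
\end{equation}
is closed, so $\Omega$ is holomorphic on $X\times Y\times Z\times Z$. Define
\begin{equation}
\begin{aligned}
\tau&=\sum_{n\ge0}\frac1{n!}\int_{[z_0,z]^n}\det\big[\Omega(s_i,s_j)\big]\,d^ns,\\
\sigma&=\sum_{n\ge0}\frac1{n!}\int_{[z_0,z]^n}\det\begin{bmatrix}\chi(z)&\Omega(z,s_j)\\ \chi(s_i)&\Omega(s_i,s_j)\end{bmatrix}d^ns .
\end{aligned}\label{fred}
\end{equation}
By Hadamard's inequality both series converge locally uniformly on $X\times Y\times Z$.

For $(x,y)\in X'\times Y$, equations (\ref{first}) and (\ref{second}) give $LL^T=1+\Omega$ on each segment. The kernel $\Omega$ is smooth there, hence of trace class, and Lemma \ref{rec} applies. By Fredholm's formulas, (\ref{tau}) is exactly (\ref{ts}).
\end{proof}

The proposition remains true when $X$ and $Z$ are universal coverings of bounded plane domains. For $X$, continue $\chi$ along chains of discs and use the monodromy theorem. For $Z$, uniformize by $z=g(\zeta)$ and use the symmetry $(h,p)\mapsto(h\circ g,\sqrt{g'}\,p\circ g)$ of (\ref{sys}).

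\subsection{Meromorphic solutions}

To exclude accumulation of poles, we must also allow meromorphic data. We use Levi's extension theorem \cite{Siu}. Let $D\subset\mathbb C^n$ be a domain, $D'\subset D$ a nonempty open set, and $\Delta'\Subset\Delta$ concentric discs. Then a meromorphic function on $(D\times(\Delta\setminus\overline{\Delta'}))\cup(D'\times\Delta)$ extends meromorphically to $D\times\Delta$.

\begin{proposition}\label{cross}
Let $X'\Subset X$, $Z'\Subset Z$ and $Y$ be discs. Every meromorphic solution of (\ref{sys}) on $(X\times Y\times Z')\cup(X'\times Y\times Z)$ extends meromorphically to $X\times Y\times Z$.
\end{proposition}

\begin{proof}
It suffices to extend to $X_1\times Y\times Z_1$ for discs $X'\subset X_1\Subset X$ and $Z'\subset Z_1\Subset Z$. Let $\Sigma$ be the polar set of $(h,p)$. The set $Y_*$ of those $y$ for which $X'\times\{y\}\times Z'\subset\Sigma$ is discrete in $Y$.

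Take $y_0\notin Y_*$, and choose $x_0\in X'$ and $z_0\in Z'$ with $(x_0,y_0,z_0)\notin\Sigma$. The $x$-line and the $z$-line through this point meet $\Sigma$ in discrete sets. Enlarge $X_1$ and $Z_1$ slightly so that their boundaries avoid these sets, and delete small disjoint closed discs around the finitely many points inside. Call the resulting domains $X^\circ$ and $Z^\circ$. By compactness, the solution is holomorphic on
\[
(X^\circ\times Y_0\times Z_0)\cup(X_0\times Y_0\times Z^\circ)
\]
for small discs $X_0\subset X'$, $Y_0$ and $Z_0\subset Z'$ around $x_0$, $y_0$ and $z_0$.

Proposition \ref{hol} continues the solution meromorphically to $\widetilde{X^\circ}\times Y_0\times\widetilde{Z^\circ}$, where tildes denote universal coverings. The continuation is invariant under the deck transformations of $\widetilde{X^\circ}$ when $z\in Z_0$, and under those of $\widetilde{Z^\circ}$ when $x\in X_0$. By the identity theorem it is invariant everywhere, so it descends to $X^\circ\times Y_0\times Z^\circ$.

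The holes of $X^\circ$ are already filled over $Y_0\times Z_0$, so Levi's theorem fills them over $Y_0\times Z^\circ$. Next it fills the holes of $Z^\circ$, which are already filled over $X_0\times Y_0$. Varying $y_0$, we obtain an extension to $X_1\times(Y\setminus Y_*)\times Z_1$. A last application, in the variable $y$ and with $D'=X'\times Z'$, fills in $Y_*$.
\end{proof}

\subsection{Movable singularities}

\begin{theorem}\label{thP}
Let $\mathcal U$ be a neighbourhood of a point $P\in\mathbb C^3$.

(a) Let $\rho$ be a real $C^1$ function on $\mathcal U$ with $\rho(P)=0$, whose complex derivatives satisfy $\rho_x\rho_z\ne0$ at $P$. Every solution of (\ref{sys}) that is meromorphic in $\{\rho>0\}$ extends meromorphically to a neighbourhood of $P$.

(b) Let $\phi$ be holomorphic on $\mathcal U$, with $\phi(P)=0$ and $\phi_x\phi_z\ne0$ at $P$. Suppose that a solution continues meromorphically along all paths in $\mathcal U\setminus\{\phi=0\}$. Then each of its branches near $P$ is single-valued and meromorphic in a neighbourhood of $P$. If it has a pole along $\phi=0$, the pole is simple, with $\phi h=\phi_x$ and $(\phi p)^2=\phi_x\phi_z$ on $\phi=0$.
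\end{theorem}

\begin{proof}
(a) Take $P=0$. Then $\rho=\mathrm{Re}(\alpha x+\beta y+\gamma z)+o(|x|+|y|+|z|)$ with $\alpha\gamma\ne0$. Consider the discs
\[
X=\{|\alpha x-\varepsilon|<\tfrac32\varepsilon\},\qquad Z=\{|\gamma z-\varepsilon|<\tfrac32\varepsilon\},
\]
with centres $x_0$ and $z_0$. On $\overline X\times\{0\}\times\{z_0\}$ and on $\{x_0\}\times\{0\}\times\overline Z$ we have $\rho\ge\varepsilon/2-o(\varepsilon)$. For small $\varepsilon$, Proposition \ref{cross} therefore gives an extension to $X\times Y\times Z$, where $Y$ is a small disc around $0$. This set contains $P$.

The extension agrees with the given solution along the segment from $(x_0,0,z_0)$ to $P$, which lies in $\{\rho>0\}$ except for its endpoint. Hence the two agree on the connected side $\{\rho>0\}$ near $P$.

(b) Near $P$ the set $\{\mathrm{Re}\,\phi>0\}$ is simply connected, so each branch is single-valued on it. Apply (a) with $\rho=\mathrm{Re}\,\phi$.

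If there is a pole along $\phi=0$, then $h_z=-p^2$ forces $p\sim a\phi^{-n}$ and $h\sim c\,\phi^{1-2n}$, with $n\ge1$ and $(2n-1)c\,\phi_z=a^2$. The leading terms of $p_{xxx}$ and of $3h_xp_x+\frac32h_{xx}p$ are
\[
-n(n+1)(n+2)\,a\,\phi_x^3\,\phi^{-n-3}\qquad\text{and}\qquad 6n(2n-1)\,ac\,\phi_x^2\,\phi^{-3n-1}.
\]
They must cancel, since $p_y$ is less singular. This gives $n=1$ and $c=\phi_x$.
\end{proof}

Thus the Laurent series found in \cite{EP} describe all noncharacteristic singularities. Neither factor in the condition $\phi_x\phi_z\ne0$ can be dropped: both $(h,p)=(b(x),0)$ and $(h,p)=(-\int\theta^2dz,\theta(z))$ solve (\ref{sys}) for arbitrary functions $b$ and $\theta$.

\section{Initial value problem}

Now all variables and functions are real, $y$ is the time, and $H=L^2(\R)$. We prescribe the limit of $h$ as $z\to-\infty$, so the equation is
\begin{equation}
p_y=B_hp,\qquad h=b(x,y)-\int_{-\infty}^zp^2\,dz'.\label{ivp}
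\end{equation}
We assume that $b$ is smooth and that each $\partial_x^jb$, $j\ge1$, is bounded for bounded $y$. The symmetry $(x,y,z,h)\mapsto(-x,-y,-z,-h)$ reduces a condition at $z=+\infty$ to this case.

Let $\HH^k=H^k(\R_x;H)$ for integers $k\ge0$. Thus $\HH^0=L^2(\R^2)$, and we write $\|\cdot\|$ for its norm. This space is critical, because the scaling $p\mapsto(\lambda\mu)^{1/2}p(\lambda x,\lambda^3y,\mu z)$ of (\ref{sys}) preserves its norm. A \emph{strong solution} is one that is continuous in $y$ with values in $\HH^3$ and of class $C^1$ with values in $\HH^0$.

\subsection{Linearizing map}

We need the following quantitative form of the factorization in \cite{GK}.

\begin{lemma}\label{fac}
For each Hilbert--Schmidt operator $\Omega\ge0$ there is a unique $M=M[\Omega]\in\GG$ with $M(1+\Omega)M^T=1$. It has operator norm at most $1$ and depends smoothly on $\Omega$, with
\begin{equation}
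dM=-(M\,d\Omega\,M^T)_-M,\qquad \|M[\Omega]-M[\Omega']\|_2\le\|\Omega-\Omega'\|_2.\label{dM}
\end{equation}
\end{lemma}

\begin{proof}
Consider the smooth map $M\mapsto\Omega=M^{-1}(M^{-1})^T-1$ from $\GG$ to the symmetric Hilbert--Schmidt operators. It is injective, because $N\in\GG$ and $NN^T=1$ imply $N^T\in\GG$, and so $N=1$. Its differential is given by $M\,d\Omega\,M^T=-(V+V^T)$, where $V=dM\,M^{-1}\in\VV$. This differential is invertible, with the inverse stated in (\ref{dM}). So the map is a diffeomorphism onto an open set containing $0$.

If $\Omega\ge0$ lies in the image, then $M^TM=(1+\Omega)^{-1}\le1$, and hence $\|dM\|_2\le\|d\Omega\|_2$. Along the segment from $0$ to any $\Omega\ge0$, the operator $M$ is therefore Lipschitz for as long as it exists, and it has a limit in the complete set $\GG$. So the whole segment lies in the image. Integrating along the segment from $\Omega$ to $\Omega'$ gives the Lipschitz bound.
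\end{proof}

For $\chi\in\HH^0$ define
\begin{equation}
\Omega(x)=\int_x^\infty\chi(x')\otimes\chi(x')\,dx',\qquad (\NN\chi)(x)=M[\Omega(x)]\,\chi(x).\label{N}
\end{equation}

\begin{proposition}\label{Nmap}
For each $k\ge0$, the map $\NN$ is a bijection of $\HH^k$. Both $\NN$ and $\NN^{-1}$ are Lipschitz on bounded sets. Moreover, the \textbf{nonlinear Plancherel identity}
\begin{equation}
\|\NN\chi\|^2=\log\det\Big(1+\int_\R\chi\otimes\chi\,dx\Big)\label{Pl}
\end{equation}
holds.
\end{proposition}

\begin{proof}
Let $p=\NN\chi$ and $M(x)=M[\Omega(x)]$. Lemma \ref{fac} gives
\[
\|p\|\le\|\chi\|,\qquad \sup_x\|M-\tilde M\|_2\le(\|\chi\|+\|\tilde\chi\|)\,\|\chi-\tilde\chi\| ,
\]
where tildes refer to a second function $\tilde\chi$. So $\NN$ is Lipschitz on bounded sets of $\HH^0$. By (\ref{dM}), $M_x=AM$. Hence $L=M^{-1}$ satisfies
\begin{equation}
L(x)=1+\int_x^\infty L(x')A(x')\,dx'.\label{vol}
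\end{equation}

Conversely, let $p\in\HH^0$. Then $\int\|A\|_2\,dx\le\|p\|^2$. Iteration shows that the linear equation (\ref{vol}) has a unique bounded solution $L(x)\in\GG$. In the supremum norm, this solution is a smooth function of $A\in L^1(\R;\VV)$, Lipschitz on bounded sets. Put $\chi=Lp$. By (\ref{first}), $LL^T=1+\Omega$ with $\Omega$ as in (\ref{N}), so $\NN\chi=p$. Uniqueness in (\ref{vol}) shows that there is no other preimage. This settles $k=0$. Identity (\ref{Pl}) follows by integrating the first formula of (\ref{tau}) in $x$, with $z=+\infty$.

Let $k\ge1$. Denote by $\mathcal A^j$ the space of bounded operator functions whose $x$-derivative lies in $H^{j-1}(\R;\VV)$. For $j\ge1$, multiplication is bounded from $\mathcal A^j\times H^j$ and from $H^j\times H^j$ to $H^j$.

If $\chi\in\HH^k$, then $p$ is square integrable and bounded in $x$, so $M_x=AM$ gives $M\in\mathcal A^1$. If $M\in\mathcal A^j$ with $j\le k$, then $p=M\chi\in\HH^j$, and hence $M\in\mathcal A^{j+1}$. By induction $p\in\HH^k$. If instead $p\in\HH^k$, the same induction for $L_x=-LA$ gives $L\in\mathcal A^k$ and $\chi\in\HH^k$. Every step is a bounded multilinear operation, so the Lipschitz bounds carry over.
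\end{proof}

\subsection{Global solutions}

The operator $B_b$ is skew-symmetric, and $[\partial_x^k,B_b]$ has order at most $k$. By the standard energy method, (\ref{lin}) has a propagator $U(y)$ from time $0$ that is orthogonal on $L^2(\R_x)$, and bounded and strongly continuous on each $H^k$. It acts on $\HH^k$ with $z$ as a parameter.

\begin{theorem}\label{thG}
For every $p^0\in\HH^3$, equation (\ref{ivp}) has a strong solution for all $y\in\R$ with $p(0)=p^0$. It is unique on every time interval containing $0$, and it is given by
\begin{equation}
p(y)=\NN\,U(y)\,\NN^{-1}p^0.\label{flow}
\end{equation}
The field $h$ equals $b+\partial_x\log\det(1+\Omega^z)$.

Formula (\ref{flow}) is the unique continuous extension of the flow to $L^2(\R^2)$. It is continuous from $\R\times\HH^k$ to $\HH^k$ for every $k\ge0$, and it conserves $\|p\|$. For any two data of norm at most $R$,
\begin{equation}
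\sup_{y\in\R}\|p(y)-\tilde p(y)\|\le C_R\,\|p^0-\tilde p^0\|.\label{stab}
\end{equation}
If $b=0$, the same bound holds with the norm of any $\HH^k$ throughout.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\chi=U(y)\NN^{-1}p^0$ and $p=\NN\chi$. Integrating $(\chi\otimes\chi)_y=J_x$ gives $\Omega_y=-J$. Since $M\partial_x^j\chi=p_j$ by (\ref{first}), formula (\ref{dM}) gives
\[
M_y=(MJM^T)_-M=CM .
\]
The operator $C$ is bounded in $x$ and continuous in $y$ in the supremum norm, so $p$ is of class $C^1$ in $\HH^0$. Now $L=M^{-1}$ satisfies both equations (\ref{Lsys}), and (\ref{second}) shows that $p_y=B_hp$. The formula for $h$ is Lemma \ref{rec}.

\emph{Uniqueness.} Let $p$ be any strong solution. Then $A$ is of class $C^1$ in $y$ with values in $L^1(\R;\VV)$, so the solution $L$ of (\ref{vol}) is of class $C^1$ in $y$. Put $W=L_y+LC$. By (\ref{zc}), for almost every $x$,
\[
W_x=-WA-L\,(A_y-C_x+AC-CA)=-WA .
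\]
As $x\to+\infty$, we have $L_y\to0$ by (\ref{vol}), and $C\to0$ because $p,p_1,p_2\in\HH^1$. Gronwall's inequality gives $W=0$. By (\ref{second}), $\chi=Lp=\NN^{-1}p$ is a strong solution of (\ref{lin}). Hence $\chi=U(y)\chi(0)$.

\emph{Remaining claims.} Since $U(y)$ is orthogonal, it preserves $\int_\R\chi\otimes\chi\,dx$, and (\ref{Pl}) gives conservation of $\|p\|$. Continuity and (\ref{stab}) follow from Proposition \ref{Nmap}. The extension is unique because $\HH^3$ is dense in $\HH^0$. When $b=0$, the propagator $U(y)$ is an isometry of every $\HH^k$.
\end{proof}

\subsection{Scattering}

Let $b=0$, so that $U(y)=e^{y\partial_x^3}$. A hat denotes the unitary Fourier transform in $x$, with dual variable $\xi$. For $\chi^0=\NN^{-1}p^0$ and $v\in\R$ put
\[
\Omega_+(v)=\int_{3\xi^2>v}\hat\chi^0\otimes\overline{\hat\chi^0}\,d\xi,\qquad
\Omega_-(v)=\int_{3\xi^2<v}\hat\chi^0\otimes\overline{\hat\chi^0}\,d\xi .
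\]
These operators are real and nonnegative, because $\chi^0$ is real.

\begin{theorem}\label{thS}
For every $p^0\in L^2(\R^2)$,
\begin{equation}
\lim_{y\to\pm\infty}\big\|p(y)-e^{y\partial_x^3}p_\pm\big\|=0,\qquad\text{where}\quad
\hat p_\pm(\xi)=M\big[\Omega_\pm(3\xi^2)\big]\,\hat\chi^0(\xi).\label{scat}
\end{equation}
The maps $p^0\mapsto p_\pm$ are norm-preserving bijections of $L^2(\R^2)$. They and their inverses are Lipschitz on bounded sets.
\end{theorem}

\begin{proof}
On the Fourier side, $U(-y)e^{itx/y}U(y)$ sends $\hat f(\xi)$ to
\[
e^{iy[\xi^3-(\xi-t/y)^3]}\hat f(\xi-t/y),
\]
which tends to $e^{3it\xi^2}\hat f$ in $L^2$ as $y\to\pm\infty$. Multiplication by $3\xi^2$ has no eigenvalues. Strong convergence of these unitary groups therefore implies \cite[Section VIII.7]{RS} that
\begin{equation}
U(-y)\,1_\Delta(x/y)\,U(y)\to1_\Delta(3\xi^2)\quad\text{strongly, for every interval }\Delta.\label{vel}
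\end{equation}

The map $\Gamma(f)=\int_\R f\otimes f\,dx$ is invariant under $U$ and continuous from $\HH^0$ to the trace class. We have
\[
\Omega(vy,y)=\Gamma\big(U(-y)\,1_{\{x>vy\}}\,U(y)\chi^0\big).
\]
By (\ref{vel}), $\Omega(vy,y)\to\Omega_\pm(v)$ in trace norm for each $v\in[-\infty,\infty]$. Both sides are monotone in $v$, and the limit is continuous on $[-\infty,\infty]$. Since $0\le K\le K'$ implies $\|K\|_1\le\|K'\|_1$, a finite partition of the $v$-axis shows that the convergence is uniform in $v$.

Put $M_\pm(v)=M[\Omega_\pm(v)]$. Lemma \ref{fac} now gives
\[
p(y)=M_\pm(x/y)\,U(y)\chi^0+o(1)\quad\text{in }L^2(\R^2).
\]
Approximate $M_\pm$ uniformly by step functions of $v$. Their values act only on $z$ and so commute with $U$. Applying (\ref{vel}) to each step gives $U(-y)p(y)\to M_\pm(3\xi^2)\chi^0$, which is (\ref{scat}). In particular $\|p_\pm\|=\|p^0\|$.

For $\xi>0$ write $\sqrt2\,\hat\chi^0=\alpha+i\beta$ with $\alpha,\beta$ real. Then
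\[
\Omega_+(3\xi^2)=\int_\xi^\infty(\alpha\otimes\alpha+\beta\otimes\beta)\,d\xi' ,
\]
and $\Omega_-(3\xi^2)$ is the same integral over $(0,\xi)$. So $\chi^0\mapsto p_\pm$ is the map (\ref{N}) for a pair of functions on a half-line, with the orientation reversed for $p_-$. The case $k=0$ of the proof of Proposition \ref{Nmap} applies unchanged, with $A$ equal to a sum of two terms. This proves the last two assertions.
\end{proof}

\subsection{Iterated solutions}

Take $\chi=\sum_{j=1}^Nf_j(x,y)\theta_j(z)$, where each $f_j$ solves (\ref{lin}). With the matrices $F_{ij}=\int_x^\infty f_if_j$ and $\Theta_{ij}=\int_{-\infty}^z\theta_i\theta_j$, Lemma \ref{rec} gives
\begin{equation}
\tau=\det(1+F\Theta),\qquad p=\theta^T(1+F\Theta)^{-1}f.\label{gram}
\end{equation}
Where $\Theta$ is invertible, $\tau$ equals $\det(F+\Theta^{-1})$ up to a factor depending only on $z$. This is the Gram determinant of $N$ binary Darboux steps from the seed $(b,0)$, with integration constants that depend on $z$. For $N=2$ it has the form $\phi_1\phi_2-\Omega^2$ of \cite{EP}.

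Functions of finite rank are dense in $L^2(\R^2)$. Proposition \ref{Nmap} and (\ref{stab}) therefore show that \textbf{every solution of (\ref{ivp}) in $L^2(\R^2)$ is a limit of solutions (\ref{gram}), uniformly for all $y\in\R$}.

\subsection{Sharpness of $L^2$}

\begin{proposition}
Let $b=0$. There are data $p_n^0,p^0\in C_c^\infty(\R^2)$ such that $p_n^0\to p^0$ in $H^s(\R^2)$ for all $s<0$, while for no $y>0$ does $p_n(y)$ converge to $p(y)$ in the sense of distributions.
\end{proposition}

\begin{proof}
Choose $f^0,a,\theta\in C_c^\infty(\R)$ of unit $L^2$ norm, with the support of $a$ to the left of the support of $f^0$. Put
\[
g_n=\sqrt2\,a\cos nx,\qquad f=U(y)f^0,\qquad f_n=f+U(y)g_n .
\]
By (\ref{gram}) with $N=1$, the corresponding solutions are $p=f\theta/(1+\Theta F)$ and $p_n=f_n\theta/(1+\Theta F_n)$.

At $y=0$ we have $p_n-p=g_n\theta/(1+\Theta F_n)$, and $F_n$ converges uniformly. This difference has fixed compact support and tends weakly to zero in $L^2$. So it tends to zero in $H^s$ for $s<0$.

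Fix $y>0$. From $U(-y)\,x\,U(y)=x+3\xi^2y$ we get $\|(x-3n^2y)U(y)g_n\|_{L^2}=O(n)$. Hence $U(y)g_n\to0$ in $L^2(-\infty,R)$ for every $R$. Since $\int f_n^2\,dx\to2$, it follows that $F_n\to F+1$ locally uniformly. Therefore $p_n(y)$ tends in $L^2_{\rm loc}$ to $f\theta/(1+\Theta(F+1))$, which differs from $p(y)$.
\end{proof}

\section{Reductions}

\subsection{The three reductions to $1+1$ dimensions}

Theorem \ref{thP} applies to each reduction of (\ref{sys}) considered in \cite{EP}. Lift the solution and the hypersurface to $\mathbb C^3$. By the identity theorem, the extension keeps the translation invariance that defines the reduction.
\begin{itemize}
\item The reduction $h_y=0$ is the Ermakov--Pinney form of the Degasperis--Procesi equation. It has the Painlev\'e property across all curves with $\phi_x\phi_z\ne0$.
\item The reduction $h_z=h_x$ is the modified Korteweg--de Vries equation. Here the conclusion was already known from Domrin's work \cite{Dom10}.
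\item The reduction $h_z=h_y$, with $t=y+z$, is $h_t=-p^2$, $p_t=B_hp$. This is the potential form of the Drinfeld--Sokolov--Wilson system. It has the Painlev\'e property across all curves with $\phi_x\phi_t\ne0$.
\end{itemize}

\subsection{A reduction that blows up}

It is natural to ask whether Theorem \ref{thG} also holds for the antisymmetric boundary condition
\begin{equation}
h(x,y,-\infty)=-h(x,y,+\infty).\label{anti}
\end{equation}
It does not.

\begin{theorem}\label{thB}
Let $q(x,y)$ be continuous in $y$ with values in every $H^k(\R)$, and let it solve
\begin{equation}
q_y=q_{xxx}+\tfrac34q^4q_x.\label{gkdv}
\end{equation}
Put $G=\int_x^\infty q^2$. Then
\begin{equation}
h=-\frac{q^2}2\tanh\frac{z+G}2,\qquad p=\frac q2\sech\frac{z+G}2\label{emb}
\end{equation}
is a solution of (\ref{sys}) satisfying (\ref{anti}).

Consequently, for every $\delta>0$ there is a smooth solution of (\ref{sys}) and (\ref{anti}), with $p^0$ in the Schwartz class and $\|p^0\|^2<\sqrt5\,\pi+\delta$, such that $\|p_x(y)\|\to\infty$ in finite time.
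\end{theorem}

\begin{proof}
Put $b=q^2/2$ and $f=qe^{G/2}$. Appendix C shows that $f_y=B_bf$. Apply Theorem \ref{thG} on compact time intervals, together with (\ref{gram}), taking $N=1$ and $\theta=\frac12\sech(z/2)$. Then
\[
F=e^G-1,\qquad \Theta=\frac{e^z}{1+e^z},\qquad \tau=\frac{1+e^{z+G}}{1+e^z}.
\]
The solution $h=b+\tau_x/\tau$, $p=f\theta/\tau$ is (\ref{emb}). Integration in $z$ gives
\begin{equation}
\|p\|^2=\int q^2\,dx,\qquad \|p_x\|^2=\int\Big(q_x^2+\frac{q^6}{12}\Big)dx.\label{norms}
\end{equation}

The substitution $q(x,y)=(20/3)^{1/4}u(-x,y)$ turns (\ref{gkdv}) into $u_y+(u_{xx}+u^5)_x=0$. The ground state of this equation is $Q=3^{1/4}\sech^{1/2}(2x)$. It has $\int Q^2=\sqrt3\,\pi/2$ and zero energy, where the energy is $\int(u_x^2/2-u^6/6)$.

Martel and Merle \cite{MM} proved that there is $\alpha_0>0$ with the following property. Suppose that $u^0\in H^1$ has negative energy, that $\int(u^0)^2\le\int Q^2+\alpha_0$, and that $\int_{x>R}(u^0)^2=O(R^{-6})$ as $R\to\infty$. Then $\|u_x\|_{L^2}\to\infty$ in finite time.

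The function $u^0=(1+\varepsilon)Q$ meets these conditions for small $\varepsilon>0$, and its solution stays in every $H^k$ until the blow-up time \cite{KPV}. By (\ref{norms}), $\|p^0\|^2=(1+\varepsilon)^2\sqrt5\,\pi$ and $\|p_x\|\to\infty$.
\end{proof}

\section{Conclusions}

\begin{itemize}
\item The Est\'evez--Prada system has the Painlev\'e property itself, and so do its three reductions to $1+1$ dimensions. Every holomorphic solution is locally given by a Fredholm determinant built from the linear equation (\ref{lin}).
\item With a one-sided boundary condition, the flow is globally conjugate to a linear one on all of $L^2(\R^2)$. For data outside $\HH^3$, solutions are understood as limits of strong solutions. Finite Darboux iterations approximate every solution uniformly in time.
\item For zero boundary value, every solution scatters and the wave operators are explicit bijections. The flow has no continuous extension to $H^s$ for any $s<0$.
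\item With the antisymmetric boundary condition, the same system contains the mass-critical quintic equation and has solutions that blow up. We have not determined whether $\sqrt5\,\pi$ is the threshold mass for general data in that problem.
\end{itemize}

\section*{Appendix A}

We prove Lemma \ref{alg}.

$\bullet$ Write $[f,g]=\int_{z_0}^zfg$, so that $(f\otimes g)_-u=f\,[g,u]$ and $m=[p,p]$. Since $m_z=p^2$, we find
\begin{gather*}
p_1=p_x-mp,\qquad [p,p_1]=\tfrac12(m_x-m^2),\\
p_2=p_{xx}-mp_x+\tfrac12(m^2-3m_x)p .
\end{gather*}
Furthermore,
\begin{align*}
Cp&=p\,[p,p_2]+mp_2-p_1[p,p_1]+3b_xmp,\\
r&=\partial_xp_2-p\,[p,p_2]+3b_x(p_x-mp)+\tfrac32b_{xx}p .
\end{align*}
The terms $p\,[p,p_2]$ and $3b_xmp$ cancel in the sum. The remaining terms without $b$ are
\begin{align*}
\partial_xp_2&=p_{xxx}-mp_{xx}+\tfrac12(m^2-5m_x)p_x+(mm_x-\tfrac32m_{xx})p,\\
mp_2&=mp_{xx}-m^2p_x+\tfrac12(m^3-3mm_x)p,\\
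-p_1[p,p_1]&=\tfrac12(m^2-m_x)p_x+\tfrac12(mm_x-m^3)p .
\end{align*}
They add up to $p_{xxx}-3m_xp_x-\frac32m_{xx}p$. Hence $Cp+r=B_{b-m}\,p$.

$\bullet$ Suppose that $p_y=Cp+r$. Put
\begin{gather*}
a=A+A^T=p\otimes p,\qquad S=r\otimes p+p\otimes r,\\
c=C+C^T=p\otimes p_2+p_2\otimes p-p_1\otimes p_1+3b_x\,p\otimes p .
\end{gather*}
Using $\partial_xp_j=Ap_j+p_{j+1}$, we obtain
\[
a_y=Ca+aC^T+S,\qquad c_x=Ac+cA^T+S .
\]
Subtracting gives
\[
a_y-c_x=(CA-AC)+(CA-AC)^T .
\]
So $V=A_y-C_x+AC-CA$ satisfies $V+V^T=0$. Since $V\in\VV$, it follows that $V=0$.

\section*{Appendix B}

We prove the continuation statement used in Proposition \ref{hol}. It belongs to the classical linear theory of Zerner \cite{Zer}, and a direct proof is short.

Let $\chi$ be a holomorphic solution of (\ref{lin}) on $X'\times Y\times Z$, where $b$ is holomorphic on $X\times Y$. Let $I=\int_{x_0}^x$ with $x_0\in X'$. The equation reads
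\[
\chi_{xxx}=\chi_y-3(b_x\chi)_x+\tfrac32b_{xx}\chi .
\]
Hence
\[
\chi=w+\mathcal T\chi,\qquad \mathcal T=I^3\partial_y-3I^2b_x+\tfrac32I^3b_{xx},
\]
where $w$ is a polynomial in $x$ of degree at most two, with coefficients holomorphic on $Y\times Z$.

Expand $\mathcal T^n$ into $3^n$ products. Each product contains between $2n$ and $3n$ integrations in $x$, which we take along the segment from $x_0$. It contains at most $n$ derivatives in $y$, which we bound by Cauchy's inequality on $n$ equally spaced nested discs. On each compact subset of $X\times Y\times Z$ this gives
\[
|\mathcal T^nw|\le K^{n+1}\frac{n^n}{(2n)!}
\]
for some constant $K$. So $\sum_n\mathcal T^nw$ is holomorphic on $X\times Y\times Z$. The same bound shows that $\mathcal T^n\chi\to0$ on $X'\times Y\times Z$, so the sum extends $\chi$.

\section*{Appendix C}

We verify that $f=qe^{G/2}$ solves $f_y=B_bf$ for $b=q^2/2$. We have $G_x=-q^2$, and (\ref{gkdv}) gives $G_y=-2qq_{xx}+q_x^2-\frac14q^6$. Therefore
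\begin{align*}
e^{-G/2}f_y&=q_y-q^2q_{xx}+\tfrac12qq_x^2-\tfrac18q^7,\\
e^{-G/2}f_{xxx}&=q_{xxx}-\tfrac52q^2q_{xx}-4qq_x^2+\tfrac94q^4q_x-\tfrac18q^7,\\
e^{-G/2}\big(3b_xf_x+\tfrac32b_{xx}f\big)&=\tfrac32q^2q_{xx}+\tfrac92qq_x^2-\tfrac32q^4q_x .
\end{align*}
It follows that $e^{-G/2}(f_y-B_bf)=q_y-q_{xxx}-\frac34q^4q_x=0$.

\end{document}
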